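\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathcal V}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{Compressing Euclidean distances\\ in every dimension and to every accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k,\eps)$ be the number of bits needed to store the inner products and
squared distances of $n$ points in the unit ball of $\RR^k$ with additive error
$\eps$. Its order of magnitude for $\eps\ge 2/\sqrt n$ is known from the work of
Alon and Klartag and of Jain. We determine $f(n,k,\eps)$ up to an {\em additive}
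constant number of bits per coordinate, for all $n$, $k$ and $\eps\le 0.1$. This
gives an asymptotic formula whenever $\eps\to0$ and
$k=o(\eps^{-2}\log(2+\eps^2n))$. The upper bound is attained by efficiently
computable labels of the individual points.

We also settle the problem for {\em relative} error. Storing the distances of
$n$ points in $\RR^k$ up to a factor $1\pm\eps$, when they lie in $[1,\Phi]$,
takes $\Theta(f(n,k,\eps)+n\log n+n\log\log\Phi)$ bits. This holds for all $k$,
all $\eps\le0.1$, and all $\Phi$ that are at least a constant times the smallest
feasible value. It extends a theorem of Indyk and Wagner, which is tight in high
dimension when $\eps$ is not too small.
\end{abstract}

\section{Introduction}

Many algorithms use a set of vectors only through its distances or inner
products, and need these only approximately. The vectors can then be replaced by
a short string of bits, called a sketch, from which the approximations are read.
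We study how short this string can be, in terms of the number of points $n$, the
dimension $k$ and the accuracy $\eps$.

The usual construction lowers the dimension by the Johnson--Lindenstrauss Lemma
\cite{JL} and then rounds the coordinates. For additive error, refinements of
this scheme due to Alon and Klartag \cite{AK} and Jain \cite{Ja} are optimal up
to a constant factor for $\eps\ge2/\sqrt n$. For relative error, Indyk and Wagner
\cite{IW} found the right order of magnitude when $k=\Omega(\eps^{-2}\log n)$ and
$\eps\ge n^{-0.49}$. We sharpen the first result to an additive constant per
coordinate, and remove both restrictions from the second.

\subsection{Our contribution}

An {\em $\eps$-distance sketch} of points $x_1,\dots,x_n$ in the unit ball $B^k$
of $\RR^k$ is a string from which $\langle x_i,x_j\rangle$ and $|x_i-x_j|^2$ can
be recovered within $\eps$, for all $1\le i,j\le n$. As in \cite{AK}, we write
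$f(n,k,\eps)$ for the least length that suffices for every input.

\begin{theo}\label{t11}
Let $n\ge4$, $1\le k\le n$ and $0<\eps\le0.1$, and put
$t=\eps^{-2}\log(2+\eps^2n)$.
\begin{itemize}
\item If $k\le\log n$, then
$$f(n,k,\eps)=\Big(nk-\binom k2\Big)\log_2\frac1\eps+O(nk).$$
\item If $\log n\le k\le t$, then
$$f(n,k,\eps)=\frac12\Big(nk-\binom k2\Big)
\log_2\frac{\log(2+n/k)}{\eps^2k}+O(nk).$$
\item If $k\ge t$, then $f(n,k,\eps)=\Theta(nt)$.
\end{itemize}
In all cases $f(n,k,\eps)=\Omega(n\min\{k,t\})$.
\end{theo}

No lower bound on $\eps$ is assumed. If $\eps\to0$ and $k=o(t)$, the error terms
are negligible and $f$ is determined up to a factor $1+o(1)$. The third item is
due to \cite{AK,Ja}; what we add there is an elementary proof and an efficient
sketch. In all three ranges our sketch consists of one label per point, and two
labels suffice to answer a query.

Now suppose that $x_1,\dots,x_n\in\RR^k$ have all their mutual distances in
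$[1,\Phi]$. Let $F(n,k,\eps,\Phi)$ be the least length of a sketch that gives
each distance up to a factor $1\pm\eps$.

\begin{theo}\label{t12}
For all $n\ge4$, $k\ge1$, $0<\eps\le0.1$ and $\Phi\ge1000\,n^{1/k}$,
$$F(n,k,\eps,\Phi)=\Theta\big(f(n,k,\eps)+n\log n+n\log\log\Phi\big).$$
\end{theo}

The condition on $\Phi$ is necessary apart from its constant, since by comparing
volumes there are no such configurations unless $\Phi\ge n^{1/k}/3$. Thus, up to
a constant factor, relative error costs $\log n+\log\log\Phi$ bits per point more
than additive error. We also find the leading term of $F$ when the first summand
dominates and $f$ has an asymptotic formula, and we give a sketch of length
$O(F)$ with fast queries.

\subsection{Related work}

An upper bound $O(n\eps^{-2}\log n)$ for $f$ follows from the work of
Kushilevitz, Ostrovsky and Rabani \cite{KOR}. Larsen and Nelson \cite{LN} used an
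encoding argument to prove that the Johnson--Lindenstrauss Lemma is tight. Alon
and Klartag \cite{AK} found the order of magnitude of $f$ for
$\eps\ge n^{-0.49}$, and also for $\eps\ge2/\sqrt n$ provided $k\le t$. Jain
\cite{Ja} recently proved the conjecture of \cite{LN} that $n$ points always embed
in dimension $O(t)$ with distortion $1+\eps$, and deduced that $f=\Theta(nt)$ for
$t\le k\le n$ and $\eps\ge2/\sqrt n$. The resulting sketch relies on the
nonconstructive covering argument of \cite{AK}. We do not use Jain's embedding.

An estimate with an additive error of $O(1)$ bits per coordinate is known in a
different model. Pagh and Sivertsen \cite{PS} showed that
$k\log_2(1/\eps)+O(k)$ bits per vector are necessary and sufficient when each
vector is encoded deterministically, without knowledge of the others.

For relative error, Indyk and Wagner \cite{IW} proved that
$$F=O\Big(n\min\big\{\eps^{-2}\log n,\ (k+\log n)\log(1/\eps)\big\}
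+n\log\log\Phi\Big),$$
with a matching lower bound in the range mentioned above. Outside that range the
bound can be off by a logarithmic factor, even if Jain's embedding is applied
first. For example, let $\Phi$ be polynomial in $n$. For $k=\eps^{-2}=n^{0.1}$ it
gives $O(nk\log n)$, whereas $F=\Theta(nk\log\log n)$ by Theorem \ref{t12}. For
$k=\eps^{-2}=n$ it gives $O(n^2\log n)$, whereas $F=\Theta(n^2)$.

\subsection{Techniques}

We start from the randomized rounding of \cite{AK}, but use a grid so coarse that
some pairs are estimated wrongly, and store a correction for each of them. This
replaces the $\log n$ of a union bound by $\log(2+n/k)$. A similar count of
exceptional constraints appears in \cite{Ja}, where they are frozen during a
random walk in the manner of Lovett and Meka \cite{LM}. For a sketch it is enough
to list them.

Relative error is reduced to the same rounding problem by a change of basis. The
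basis comes from a graph with $O(n)$ edges in which every effective resistance is
at most the corresponding squared distance. This graph is a volumetric spanner in
the sense of Hazan and Karnin \cite{HK}. For fast queries we round displacements
along a tree, as Indyk and Wagner do, and correlate the rounding errors by the
randomized nearest plane method (see Klein \cite{Kl}).

The lower bounds of \cite{AK,LN} set aside some of the points to test the others.
To get the leading constant we let each point be tested by all its predecessors,
and estimate volumes instead of constructing a packing.

\section{Formal statement of the results}

For integers $1\le d\le n$ and for $\eps>0$ put
$$D(n,d)=\sum_{i=1}^n\min\{i,d\}=nd-\binom d2,\qquad
\delta(n,d,\eps)=\eps\max\bigg\{1,\sqrt{\frac d{\log(2+n/d)}}\bigg\}.$$
Note that $D(n,d)\ge nd/2$ and that $\delta(n,d,\eps)$ is nondecreasing in $d$.
Unless stated otherwise, $n\ge4$, $k\ge1$ and $0<\eps\le0.1$. Let $m$ be the
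largest $d\le\min\{k,n\}$ with $\delta(n,d,\eps)\le1$, and write
$$D=D(n,m),\qquad \delta=\delta(n,m,\eps).$$

\begin{theo}\label{t21}
We have
$$f(n,k,\eps)=D\log_2(1/\delta)+O(nm)\qquad\mbox{and}\qquad
f(n,k,\eps)=\Omega(nm).$$
Moreover, a randomized polynomial time algorithm assigns to each $x_j$ a label of
at most $\min\{j,m\}\log_2(1/\delta)+O(m)$ bits, so that the inner product and
the squared distance of two points can be computed within $\eps$ from their
labels in $O(m)$ operations.
\end{theo}

\begin{theo}\label{t22}
Let $\Phi\ge1000\,n^{1/k}$ and put $S=n(m+\log n+\log\log\Phi)$. Then
$$F(n,k,\eps,\Phi)=(D-m)\log_2(1/\delta)+O(S)\qquad\mbox{and}\qquad
F(n,k,\eps,\Phi)=\Omega(S).$$
The upper bound is attained with polynomial time encoding and decoding.
\end{theo}

These imply the theorems of the introduction. Indeed, the real solution of
$\eps^2d=\log(2+n/d)$ is at least $\eps^{-2}\log2$. Substituting this in the
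right-hand side shows that it is at most $2t$, and substituting again shows that
it is $\Omega(t)$. Hence $m=\Theta(\min\{k,n,t\})$, and
$\eps^2d/\log(2+n/d)=\Theta(1)$ for $d=\Theta(t)$. Also, up to a constant factor,
the maximum defining $\delta(n,d,\eps)$ equals its first term for $d\le\log n$
and its second term for $d\ge\log n$. This gives Theorem \ref{t11}. Since
$D-m\ge(n-1)m/2$, we further get $f=\Theta(nm\log(2/\delta))$ and
$F=\Theta(nm\log(2/\delta)+S)$, which is Theorem \ref{t12}.

At the cost of a constant factor in length, the relative sketch can be queried
quickly.

\begin{theo}\label{t23}
For $\Phi\ge1000\,n^{1/k}$ there is a sketch of length $O(F(n,k,\eps,\Phi))$,
computable in randomized polynomial time, that returns any distance up to a
factor $1\pm\eps$ in $O(m\log^2(n/\eps))$ operations.
\end{theo}

It is shown in \cite{AK} that for $k\le t$ the dimension cannot in general be
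lowered by more than a constant factor. By the next corollary, if $\eps\to0$,
$k=o(t)$ and $k\le n/2$, then this factor tends to $1$.

\begin{coro}\label{c24}
Let $1\le k'\le k\le n/2$ and suppose that $\delta(n,k,\eps)<1$. Assume that for
all $x_1,\dots,x_n\in B^k$ there are $y_1,\dots,y_n\in\RR^{k'}$ with
$|\langle y_i,y_j\rangle-\langle x_i,x_j\rangle|\le\eps$ for all $i,j$. Then
$$k'\ge\Big(1-\frac C{\log(1/\delta(n,k,\eps))}\Big)k.$$
\end{coro}

Section 3 proves the upper bound in Theorem \ref{t21}, Section 4 constructs the
sketches for relative error, and Section 5 proves the lower bounds. The corollary
is derived in Section 6.

The letters $c,C$ stand for positive absolute constants that may vary between
occurrences, and all implied constants are absolute. Error terms $O(\cdot)$ may
have either sign, and $\log$ is the natural logarithm. The parameters
$n,k,\eps,\Phi$ are known to the decoder. Polynomial time refers to the expected
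number of operations on real numbers, including square roots and rounding, as a
function of $n,k,\log(1/\eps)$ and $\log\Phi$. Our encoders check their output
and start again if necessary, so the sketches are always correct. Query times
count operations on words of $O(\log(n/\eps))$ bits, or of
$O(\log(n/\eps)+\log\log\Phi)$ bits in Theorem \ref{t23}.

\section{The upper bound}

Put
$$\nu=2+n/m\ge3,\qquad \lambda=\log\nu,\qquad \delta_0=\eps\sqrt{m/\lambda},$$
so that $\delta=\max\{\eps,\delta_0\}\le1$. If $m<\min\{k,n\}$, the maximality of
$m$ gives $2\eps^2m\ge\eps^2(m+1)>\log(2+\frac n{m+1})\ge\lambda/2$. Thus
\begin{equation}\label{e1}
m<\min\{k,n\}\quad\Longrightarrow\quad
\delta_0\ge1/2\ \mbox{ and }\ m\ge\lambda.
\end{equation}
Next, $\lambda+\log m\ge\log n$, and $\delta_0\le1$ implies
$\lambda/\eps\ge\sqrt m\ge\log m$. Therefore
\begin{equation}\label{e2}
\max\{m,\lambda\}\ge\tfrac12\log n,\qquad \lambda/\eps\ge\tfrac12\log n.
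\end{equation}

\subsection{Storing corrections}

We write integer vectors in the Golomb--Rice code. Given an integer parameter
$p\ge0$, an entry $a$ is written as its sign, the last $p$ binary digits of $|a|$,
and $\lfloor2^{-p}|a|\rfloor$ in unary. A vector $z\in\ZZ^d$ then takes at most
\begin{equation}\label{e3}
d(p+2)+2^{-p}\|z\|_1
\end{equation}
bits. If $p$ digits and each entry fit in a word, it is decoded in
$O(d+2^{-p}\|z\|_1)$ operations.

\begin{lemma}\label{l31}
Let $z_{ij}$, $1\le i\le j\le n$, be integers. Suppose that for every integer
$u\ge1$ at most $2\cdot4^{-u}n^2\nu^{-6}$ of them have $|z_{ij}|\ge u$. Then one
can assign a string of $O(m)$ bits to each index, so that $z_{ij}$ can be found
from $i$, $j$ and their two strings in $O(m)$ operations.
\end{lemma}

\begin{proof}
For each $u\ge1$ let $G_u$ be the graph, with loops allowed, of the pairs with
$|z_{ij}|=u$. Give each edge to an endpoint of smallest degree in $G_u$. If a
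vertex receives $s$ edges, their other ends are $s$ distinct vertices of degree at
least $s$. Hence $s^2\le2|E(G_u)|$, and $s\le2^{1-u}n\nu^{-3}$.

The values given to a vertex, over all $u$, thus form a vector in $\ZZ^n$ of
$\ell_1$-norm $W\le4n\nu^{-3}$. Express it as a sum of $W$ signed coordinate
vectors, sorted by position. Write $W$ in unary, then the $W$ signs, and then the
gaps between successive positions with parameter $p=\lceil\log_2\nu\rceil$. The
gaps sum to at most $n$, so by (\ref{e3}) the length is
$O(1+W\log\nu+n/\nu)=O(m)$. To find $z_{ij}$, scan both strings.
\end{proof}

\subsection{Rounding}

Let $K$ be a sufficiently large absolute integer constant. Put $r=m$ if
$m=\min\{k,n\}$ and $r=Km$ otherwise, and let
$$h=\frac\eps{K\sqrt\lambda}=\frac{\delta_0}{K\sqrt m},
\qquad\mbox{so that}\quad rh^2\le1/K.$$
With a real $k\times N$ matrix $Y$, where $N\le n$, we associate an $r\times N$
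matrix $T$ as follows. If $m=\min\{k,n\}$, let $Y'=Y$. Otherwise let $Y'=\Pi Y$,
where $\Pi$ is an $r\times k$ matrix of independent uniform signs divided by
$\sqrt r$. In both cases $Y'$ has rank at most $r$. The Gram--Schmidt process
gives a matrix $T$ such that $|Tv|=|Y'v|$ for all $v$, and column $j$ of $T$ is
supported on its first $\min\{j,r\}$ entries.

Call a random $r\times N$ matrix $\Xi$ an {\em admissible error} if,
conditionally on $T$, its rows are independent and each row is a martingale
difference sequence bounded by $2h$ in absolute value. For $v\in\RR^N$ put
$q(v)=|Yv|^2$, $w(v)=\max\{|v|^2,q(v)\}$ and
$$\Delta(v)=\Big||Tv|^2-q(v)\Big|+2\big|\langle Tv,\Xi v\rangle\big|
+\Big||\Xi v|^2-\EE\big(|\Xi v|^2\,\big|\,T\big)\Big|.$$

\begin{lemma}\label{l32}
Let $\VV$ be a fixed family of at most $n^2$ nonzero vectors in $\RR^N$, and let
$\Xi$ be an admissible error. With probability at least $0.9$ both of the
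following hold.
\begin{itemize}
\item[(a)] $\Delta(v)\le w(v)/10$ for all $v\in\VV$.
\item[(b)] For every integer $u\ge1$, at most $4^{-u}n^2\nu^{-6}$ members of
$\VV$ have $\Delta(v)>u\eps w(v)/10$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the following form of Bernstein's inequality. Let $\xi_1,\dots,\xi_r$ be
independent, each a sum of bounded martingale differences whose bounds have
squares summing to at most $\sigma^2$. They are subgaussian by Azuma's
inequality, so (see \cite[Sections 2.7--2.8]{Ve})
\begin{equation}\label{e4}
\PP\Big(\Big|\sum_{a=1}^r(\xi_a^2-\EE\xi_a^2)\Big|>\gamma\Big)\le
2\exp\Big(-c\min\Big\{\frac{\gamma^2}{r\sigma^4},\frac\gamma{\sigma^2}\Big\}\Big).
\end{equation}

Fix $v$, normalized so that $w(v)=1$, and a real $u\ge1$. Put $\gamma=u\eps/30$,
so that $\min\{\gamma^2,\gamma\}\ge u\eps^2/900$. We bound the probability that
each term of $\Delta(v)$ exceeds $\gamma$.

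The first term vanishes if $m=\min\{k,n\}$. Otherwise $r\eps^2\ge K\lambda/4$ by
(\ref{e1}), and (\ref{e4}) with $\sigma^2=1/r$ gives the bound
$2e^{-cK\lambda u}$.

Now condition on a value of $T$ for which the first term is at most $\gamma$, so
that $|Tv|^2\le1+\gamma\le2u$. Then
$\langle Tv,\Xi v\rangle=\sum_{a,j}(Tv)_av_j\Xi_{aj}$ is a sum of martingale
differences whose squared bounds sum to at most $8uh^2$. By Azuma's inequality
the second term exceeds $\gamma$ with probability at most
$2\exp(-\gamma^2/(64uh^2))\le2e^{-cK^2\lambda u}$. For the third term apply
(\ref{e4}) with $\sigma=2h$. As $rh^2\le1$, the probability is at most
$2\exp(-c\min\{\gamma^2,\gamma\}/h^2)\le2e^{-cK^2\lambda u}$.

None of the constants $c$ depends on $K$, and $\lambda u\ge1$. So for large $K$,
$$\PP\big(\Delta(v)>u\eps w(v)/10\big)\le\nu^{-10u}\qquad(u\ge1).$$
For $u=1/\eps$ this is at most $n^{-5}$ by (\ref{e2}), so (a) fails with
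probability at most $n^{-3}\le1/64$. By Markov's inequality, (b) fails with
probability at most
$\sum_{u\ge1}4^u\nu^{6-10u}\le\sum_{u\ge1}(4/81)^u<1/16$.
\end{proof}

The decoder has to subtract the expected squared error, so we need a rounding rule
whose variance does not depend on the input. Write a real number as $a+\theta$
with $a\in\ZZ$ and $|\theta|\le1/2$, and round it to $a-1$, $a$, $a+1$ with
respective probabilities
\begin{equation}\label{e5}
\tfrac12(\tfrac12-\theta)^2,\qquad\tfrac34-\theta^2,\qquad
\tfrac12(\tfrac12+\theta)^2.
\end{equation}
The error has mean $0$, variance exactly $1/4$, and absolute value at most $3/2$.
(This is rounding with triangular dither; see \cite{GS}.)

Apply this rule independently to the first $\min\{j,r\}$ entries of each column
$j$ of $T/h$, leaving the others equal to zero. Let $Z$ be the resulting integer
matrix. Then $\Xi=hZ-T$ is admissible, and the estimate
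\begin{equation}\label{e6}
\hat q(v)=h^2|Zv|^2-\frac{h^2}4\sum_{j=1}^N\min\{j,r\}\,v_j^2
\qquad\mbox{satisfies}\qquad|\hat q(v)-q(v)|\le\Delta(v).
\end{equation}
In particular, if the coordinate vector $e_j$ belongs to $\VV$ and (a) holds, then
\begin{equation}\label{e7}
h^2|Ze_j|^2\le q(e_j)+w(e_j)/10+rh^2/4\le2\max\{1,|Ye_j|^2\}.
\end{equation}

\subsection{The labels}

\begin{proof}[Proof of the upper bound in Theorem \ref{t21}]
Let $Y$ have columns $x_1,\dots,x_n$, and use the code (\ref{e3}) with
$p=\lceil\log_2(1/\delta)\rceil$.

Suppose first that $m<\lambda$. Then $\delta=\eps$, and by (\ref{e1}) we have
$r=m$ and $T^\top T=Y^\top Y$. Round the entries of $T$ to the nearest multiples
of $\eps/(10\sqrt m)$. Each column moves by at most $\eps/20$, so inner products
and squared distances change by less than $\eps$. Column $j$ is now described by
$\min\{j,m\}$ integers whose absolute values sum to $O(m/\eps)$. Its label
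consists of $\min\{j,m\}$ in unary, followed by these integers. By (\ref{e3}) it
has the required length.

Suppose now that $m\ge\lambda$. Then $\delta=\delta_0$, and $\log n\le2m$ by
(\ref{e2}). Let $\VV$ consist of the vectors $v_{ii}=e_i$ and $v_{ij}=e_i-e_j$ for
$i<j$. All of them have $w\le4$. Choose $Z$ so that (a) and (b) hold, and let
$z_{ij}$ be an integer nearest to $(q(v_{ij})-\hat q(v_{ij}))/\eps$. If
$|z_{ij}|\ge u\ge1$, then $\Delta(v_{ij})\ge u\eps/2>u\eps w(v_{ij})/10$. By (b),
Lemma \ref{l31} applies.

The label of $x_j$ consists of $j$, the string from Lemma \ref{l31}, and the first
$\min\{j,r\}$ entries of $Ze_j$. By (\ref{e7}),
$\|Ze_j\|_1\le\sqrt{2r}/h=O(m/\delta)$. The length is therefore at most
$\min\{j,r\}\log_2(1/\delta)+O(m)$. Here $r$ may be replaced by $m$, since
$r\ne m$ implies $\delta\ge1/2$.

From the labels of $x_i$ and $x_j$ we compute $\hat q+\eps z$ for $v_{ii}$,
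$v_{jj}$ and $v_{ij}$ in $O(m)$ operations. This gives $|x_i|^2$, $|x_j|^2$ and
$|x_i-x_j|^2$ within $\eps/2$, and hence $\langle x_i,x_j\rangle$ within
$3\eps/4$.

In both cases the labels together have at most $D\log_2(1/\delta)+O(nm)$ bits.
\end{proof}

\section{Relative error}

Lemma \ref{l32} controls the relative error of $q(v)$ whenever $|v|\le|Yv|$. Our
aim is therefore to write every difference $x_i-x_j$ as $Yv_{ij}$, where
$|v_{ij}|\le|x_i-x_j|$, the vectors $v_{ij}$ are cheap to describe, and the
columns of $Y$ have bounded norm on average.

\subsection{A change of basis}

Put $N=n-1$, and let $\ell_{ij}$ be the largest power of $2$ not exceeding
$|x_i-x_j|$. Take a minimum spanning tree for the lengths $\ell_{ij}$, orient it
away from a root, and number its edges $1,\dots,N$ in any order. Write $\ell_s$
for the length of edge $s$. We use two standard properties of this tree. It
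minimizes the product of the edge lengths among all spanning trees, and every edge
$s$ on the tree path between $i$ and $j$ has $\ell_s\le\ell_{ij}$.

Let $X$ be the $k\times N$ matrix whose columns are the displacement vectors of
the tree edges. Let $b_{ij}\in\{0,\pm1\}^N$ be the signed indicator of the tree
path from $j$ to $i$, so that $Xb_{ij}=x_i-x_j$. The next lemma gives a volumetric
spanner for the vectors $b_{ij}/\ell_{ij}$. Spanners of linear size exist for any
finite set of vectors \cite{HK}, and can be found by locally increasing a
determinant \cite{BMV}. We include a proof of this type, as we need the bound on
the determinant too.

\begin{lemma}\label{l41}
One can find in polynomial time a list $H$ of at most $5N$ pairs, including the
tree edges, such that the positive definite matrix
$L=\sum_{ij\in H}\ell_{ij}^{-2}b_{ij}b_{ij}^\top$ satisfies
$$b_{ij}^\top L^{-1}b_{ij}\le\ell_{ij}^2\quad\mbox{for all }i\ne j,
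\qquad\qquad\det L\le(5e)^N\prod_{s=1}^N\ell_s^{-2}.$$
\end{lemma}

\begin{proof}
Put $P=\prod_s\ell_s^{-2}$. If $N$ pairs contain a cycle, their vectors $b_{ij}$
are linearly dependent. If they form a spanning tree, these vectors generate
$\ZZ^N$ and so have determinant $\pm1$. By the Cauchy--Binet formula, $\det L$ is
the sum of $\prod\ell_{ij}^{-2}$ over the spanning trees in $H$. Each term is at
most $P$. Hence $\det L\le\binom{5N}NP\le(5e)^NP$ as long as $|H|\le5N$.

Start with the tree edges, for which $\det L=P$. While some pair violates the
first inequality, append it to $H$. This multiplies the determinant by
$1+\ell_{ij}^{-2}b_{ij}^\top L^{-1}b_{ij}>2$. Since $2^4>5e$, the process stops in
fewer than $4N$ steps.
\end{proof}

Write $L^{-1}=U^\top U$, where $U$ is upper triangular with positive diagonal, and
put $Y=XU^{-1}$ and $v_{ij}=Ub_{ij}$. Then $Yv_{ij}=x_i-x_j$ and
$|v_{ij}|\le\ell_{ij}$, so
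\begin{equation}\label{e8}
w(v_{ij})=q(v_{ij})=|x_i-x_j|^2.
\end{equation}
We denote this number by $q_{ij}$. The Frobenius norm of $Y$ satisfies
\begin{equation}\label{e9}
\|Y\|_F^2=\operatorname{tr}(XLX^\top)=\sum_{ij\in H}q_{ij}/\ell_{ij}^2\le20N.
\end{equation}

\subsection{The sketch}

Suppose that we have an estimate $\hat q_{ij}$ with
$|\hat q_{ij}-q_{ij}|\le q_{ij}/2$. Let $z_{ij}$ be an integer nearest to
$(q_{ij}-\hat q_{ij})/(\eps\hat q_{ij})$, and put $z_{ii}=0$. Then
$(1+\eps z_{ij})\hat q_{ij}$ is within $\frac34\eps q_{ij}$ of $q_{ij}$, so its
square root is a valid answer to the query. Moreover, for $u\ge1$,
\begin{equation}\label{e10}
|z_{ij}|\ge u\quad\Longrightarrow\quad|\hat q_{ij}-q_{ij}|\ge u\eps q_{ij}/4.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{t22}]
Store the numbered tree, the list $H$, and $\log_2\ell_{ij}$ for $ij\in H$. This
takes $O(n\log n+n\log\log\Phi)$ bits, and lets the decoder compute all the
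vectors $v_{ij}$.

Apply Section 3.2 to $Y$, with $\VV$ consisting of $e_1,\dots,e_N$ and the
$v_{ij}$ for $i<j$. Choose $Z$ so that (a) and (b) hold, and let
$\hat q_{ij}=\hat q(v_{ij})$. By (\ref{e6}), (\ref{e8}) and (a), we have
$|\hat q_{ij}-q_{ij}|\le q_{ij}/10$. By (\ref{e10}) and (b), Lemma \ref{l31}
stores the corrections $z_{ij}$ in $O(nm)$ bits.

It remains to store $Z$. By (\ref{e7}) and (\ref{e9}), $h^2\|Z\|_F^2\le42N$. The
absolute values of its entries therefore sum to at most
$\sqrt{rN}\,\|Z\|_F=O(nm/\delta_0)$. If $r=m$, only $\sum_{j<n}\min\{j,m\}=D-m$
entries need to be written. Otherwise there are $O(nm)$ of them and
$\delta_0\ge1/2$. In both cases (\ref{e3}) with
$p=\lceil\log_2(1/\delta_0)\rceil$ gives at most $(D-m)\log_2(1/\delta_0)+O(nm)$
bits. Finally, $\delta/\delta_0=\max\{1,\sqrt{\lambda/m}\}$, so
\begin{equation}\label{e11}
m\log_2(\delta/\delta_0)\le\lambda=O(\log n).
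\end{equation}
Thus replacing $\delta_0$ by $\delta$ changes the bound by $O(n\log n)$.
\end{proof}

\subsection{Fast queries}

The vectors $v_{ij}$ may be dense, which makes (\ref{e6}) slow to evaluate. We now
arrange for the rounded object to be the tree itself, so that a query becomes a
sum along a path. The bias is removed by taking the inner product of two
independent copies, a device mentioned in \cite[Section 7]{AK}.

\begin{proof}[Proof of Theorem \ref{t23}]
By the lower bounds in Theorem \ref{t22}, proved in Section 5, we may use
$O(nm\log(2/\delta)+S)$ bits. As $1/\eps\le\sqrt n/\delta$, this allows for $O(n)$
words of auxiliary data.

Number the tree edges consecutively along the paths of a heavy path decomposition
\cite{ST}. Then each $b_{ij}$ is a signed sum of the indicators of $O(\log n)$
disjoint intervals, which can be found in $O(\log n)$ operations from $O(n)$
stored words.

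Put $\sigma_s=U_{ss}$. We have $\sigma_s\le|Ue_s|\le\ell_s$. Also
$\sigma_s^{-2}=((U^{-1})_{ss})^2\le L_{ss}\le5N\ell_s^{-2}$, since every pair
whose path uses $s$ has length at least $\ell_s$. Together with Lemma \ref{l41}
this gives
\begin{equation}\label{e12}
1\le\ell_s/\sigma_s\le\sqrt{5N},\qquad\prod_s(\ell_s/\sigma_s)\le(5e)^{N/2}.
\end{equation}

\smallskip\noindent{\em Rounding.}
Let $T$ be associated with $Y$ as in Section 3.2, and let $\tau_s$ be the largest
power of $2$ not exceeding $h\sigma_s$. We choose the columns $E_1,\dots,E_N$ of a
matrix $E$ in turn. Column $s$ of $V=(T+E)U$ equals
$$\Big(TUe_s+\sum_{l<s}U_{ls}E_l\Big)+\sigma_sE_s.$$
Round the coordinates of the vector in parentheses independently to $\tau_s\ZZ$, by
the rule (\ref{e5}) scaled by $\tau_s$, and let $\sigma_sE_s$ be the rounding
error. Then $Ve_s\in\tau_s\ZZ^r$, and $E$ is admissible. Repeat this independently,
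with the same $T$, to get $E'$ and $V'$.

The matrices $\Xi_\pm=(E\pm E')/2$ are admissible too. With probability at least
$0.8$ both satisfy (a) and (b) for the family of all $v_{ij}$, and we assume that
they do. For $v=v_{ij}$,
$$\langle Vb_{ij},V'b_{ij}\rangle=|Tv+\Xi_+v|^2-|\Xi_-v|^2.$$
Given $T$, the difference $|\Xi_+v|^2-|\Xi_-v|^2=\langle Ev,E'v\rangle$ has mean
zero. Writing $\Delta_\pm$ for the quantity $\Delta$ of $\Xi_\pm$, we obtain
\begin{equation}\label{e13}
\big|\langle Vb_{ij},V'b_{ij}\rangle-q_{ij}\big|
\le\Delta_+(v_{ij})+\Delta_-(v_{ij}).
\end{equation}
By (a) we also have $|Tv|^2\le1.1q_{ij}$ and
$|\Xi_\pm v|^2\le(4rh^2+0.1)q_{ij}\le q_{ij}$. So $Vb_{ij}$ and $V'b_{ij}$ have
norm at most $4\sqrt{q_{ij}}$. In particular, $|Ve_s|,|V'e_s|\le8\ell_s$.

\smallskip\noindent{\em Storage.}
The integer vectors $Ve_s/\tau_s$ and $V'e_s/\tau_s$ have $\ell_1$-norm
$O(m\ell_s/(\delta_0\sigma_s))$. Write them with parameter
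$p_s=\lceil\log_2(\ell_s/(\delta_0\sigma_s))\rceil=O(\log(n/\eps))$, keeping
$p_s$, $\log_2\tau_s$ and a pointer for each $s$. Each column can be read in $O(m)$
operations. By (\ref{e3}), (\ref{e11}) and (\ref{e12}), the columns take
$O(nm\log(2/\delta)+n\log n)$ bits in all.

Let $\beta$ be a power of $2$ of order $\log(n/\eps)$. There are $O(n/\beta)$
dyadic intervals $I\subseteq\{1,\dots,N\}$ of length at least $\beta$. For each of
them store $\sum_{s\in I}Ve_s$ and $\sum_{s\in I}V'e_s$, with error at most
$(\eps/n)^C\max_{s\in I}\ell_s$ in each coordinate. This takes $O(\beta)$ bits per
coordinate and one word per interval for the scale, hence $O(nm)$ bits and $O(n)$
words.

\smallskip\noindent{\em Queries.}
Any interval splits into $O(\log n)$ stored intervals and $O(\beta)$ single edges.
Thus $Vb_{ij}$ and $V'b_{ij}$ are signed sums of $O(\log^2(n/\eps))$ vectors that
are stored exactly or approximately. All edges involved have
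$\ell_s\le\ell_{ij}$, so each summand has norm at most $8n\ell_{ij}$ and is known
within $(\eps/n)^C\ell_{ij}$ in each coordinate. For large $C$, floating point
arithmetic with $O(\log(n/\eps))$ digits therefore produces, in
$O(m\log^2(n/\eps))$ operations, a number $\hat q_{ij}$ within $\eps q_{ij}/50$ of
$\langle Vb_{ij},V'b_{ij}\rangle$.

By (\ref{e13}) and (a), $|\hat q_{ij}-q_{ij}|\le q_{ij}/2$. Define $z_{ij}$ from
this estimate as in Section 4.2. If $|z_{ij}|\ge u\ge1$, then by (\ref{e10}) and
(\ref{e13}) one of $\Delta_\pm(v_{ij})$ exceeds $u\eps q_{ij}/10$. By (b) and
Lemma \ref{l31}, the corrections take $O(nm)$ bits and each is retrieved in $O(m)$
operations.
\end{proof}

\section{The lower bound}

The following lemma holds for all $n\ge1$ and $\eps>0$. The shifts $a_i$ in it will
be used to keep the points apart in the case of relative error.

\begin{lemma}\label{l51}
Let $1\le d\le n$, $0<\rho\le1$ and $a_{d+1},\dots,a_n\in\RR^d$. Put
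$$A_i=\tfrac12B^{i-1}\times[\tfrac12,\tfrac34]\times\{0\}^{d-i}\quad(i\le d),
\qquad\qquad A_i=a_i+\rho B^d\quad(i>d).$$
A sketch that gives all inner products $\langle x_i,x_j\rangle$ within $\eps$, for
every choice of $x_i\in A_i$, has length at least
$$D(n,d)\log_2\frac1{\delta(n,d,\eps)}-nd\log_2\frac C{\rho^2}.$$
\end{lemma}

\begin{proof}
Choose the $x_i\in A_i$ independently and uniformly. Each of the $M$ possible
values of the sketch determines estimates $g_{ij}$. For a fixed value, let $Q_i$ be
the event that $|\langle x_i,x_j\rangle-g_{ij}|\le\eps$ for all $j\le i$. Put
$$\lambda_i=\min\{d,\log(2+i/d)\},\qquad\delta_i=\eps\sqrt{d/\lambda_i},$$
so that $\delta_n=\delta(n,d,\eps)$. We shall find positive functions
$p_i=p_i(x_1,\dots,x_{i-1})$, not depending on the $g_{ij}$, with
\begin{equation}\label{e14}
\PP(Q_i\mid x_1,\dots,x_{i-1})\le p_i,\qquad
\EE p_i\le(C\delta_i/\rho^2)^{\min\{i,d\}}.
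\end{equation}

Assume this for the moment. Integrating out $x_n,x_{n-1},\dots,x_1$ in turn gives
$\EE\prod_i(\mathbf 1_{Q_i}/p_i)\le1$. The $M$ events $\bigcap_iQ_i$ cover the
probability space, so $\EE\prod_ip_i^{-1}\le M$. By Jensen's inequality, used
twice,
$$\log M\ge-\sum_i\EE\log p_i\ge-\sum_i\log\EE p_i.$$
Now $\lambda_n/\lambda_i\le1+2\log(n/i)\le(n/i)^2$, so $\delta_i\le\delta_nn/i$.
Since $\prod_i(n/i)\le e^n$, the lemma follows from (\ref{e14}).

We prove (\ref{e14}) first for $i\le d$. The vectors $x_1,\dots,x_{i-1}$ form a
triangular matrix with diagonal entries at least $1/2$. So the conditions with
$j<i$ confine the first $i-1$ coordinates of $x_i$ to a set of volume at most
$(4\eps)^{i-1}$. Given these coordinates, the condition on $|x_i|^2$ confines the
$i$th one to an interval of length at most $2\eps$. The ball $\frac12B^{i-1}$
contains a cube of side $1/\sqrt d$, so we may take $p_i=(8\eps\sqrt d)^i$. This is
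at most $(C\delta_i)^i$, as $\lambda_i\le\log3$.

For $i>d$, the event $Q_i$ confines $x_i$ to a translate of
$$P_i=\{z\in\RR^d:\ |\langle z,x_j\rangle|\le2\eps\ \mbox{ for all }j<i\}.$$
Take $p_i=\Vol(P_i)/\Vol(\rho B^d)$. By the triangular structure again,
\begin{equation}\label{e15}
\Vol(P_{d+1})\le(8\eps)^d\le(4\eps\sqrt d)^d\,\Vol(B^d).
\end{equation}

Let $y$ be uniform in $B^d$. Its first coordinate has density at least
$c\sqrt d\,(1-s^2)^{(d-1)/2}\ge c\sqrt d\,e^{-ds^2}$ for $|s|\le3/4$. Integrating
over $[\tau,\tau+1/(4\sqrt d)]$ gives $\PP(y_1\ge\tau)\ge ce^{-2d\tau^2}$ for
$0\le\tau\le1/2$. Take $\tau=\frac12\sqrt{\lambda_i/d}$, and fix $z$ with
$|z|>2\eps/(\rho\tau)=4\delta_i/\rho$. We have
$|\langle z,a_j+\rho y\rangle|>2\eps$ on at least one of the two caps
$\pm\langle z,y\rangle\ge\tau|z|$. So each $x_j$ with $d<j<i$ excludes $z$ from
$P_i$ with probability at least $ce^{-\lambda_i/2}\ge c(2+i/d)^{-1/2}$. These
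events are independent of each other and of $P_{d+1}$. Writing $\alpha=i/d$, the
probability that none of them occurs is at most
$$\exp\Big(-c\,\frac{i-1-d}{\sqrt{2+\alpha}}\Big)
\le\exp\Big(-cd\,\frac{\alpha-2}{\sqrt{2+\alpha}}\Big)
\le\Big(\frac C{\log(2+\alpha)}\Big)^{d/2}\le(C/\lambda_i)^{d/2}.$$
Integrating over $z\in P_{d+1}$ and using (\ref{e15}), we get
$$\frac{\EE\Vol(P_i)}{\Vol(B^d)}\le(4\delta_i/\rho)^d
+(4\eps\sqrt d)^d(C/\lambda_i)^{d/2}\le(C\delta_i/\rho)^d.$$
This proves (\ref{e14}).
\end{proof}

When $\delta$ is not small, we shall apply the lemma in a dimension lower than $m$.
Fix a small absolute constant $\eta>0$, and call $m$ {\em large} if
$m>4\eta^{-1}\log n$. In that case $\eps^2\le\lambda/m\le\eta$, and
$d=\lfloor\eta m\rfloor$ satisfies
\begin{equation}\label{e16}
d\ge\max\{\log n,\eta m/2\},\qquad\delta(n,d,\eps)\le\sqrt\eta.
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t21}]
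Take $\rho=1$ and $a_i=0$ in Lemma \ref{l51}, so that all the $A_i$ lie in $B^d$.
The choice $d=m$ gives $f\ge D\log_2(1/\delta)-Cnm$.

It remains to show that $f=\Omega(nm)$. If $m$ is large, the choice (\ref{e16})
gives $f\ge nd(\frac14\log_2(1/\eta)-C)\ge nd$ for small enough $\eta$. Otherwise
$m=O(\min\{k,\log n\})$. A maximal $\frac12$-separated subset of $B^k$ has at least
$2^k$ points. Fix $s=\min\{2^k,\lfloor n/2\rfloor\}$ of them as $x_1,\dots,x_s$,
and let each remaining $x_i$ be any one of these. Since $2\eps<1/4$, the sketch
determines all these choices. Hence $f\ge(n-s)\log_2s=\Omega(nm)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t22}]
We begin with the terms $n\log n$ and $n\log\log\Phi$ (compare \cite{IW}). Choose
$\lceil n/2\rceil$ anchors at mutual distances at least $4$ in a ball of radius
$4n^{1/k}$. Match the other $\lfloor n/2\rfloor$ points to distinct anchors, and
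place each at its anchor plus $e_1$. All distances lie in $[1,\Phi]$ and the sketch
determines the matching, so $F=\Omega(n\log n)$.

This also covers the term $n\log\log\Phi$ if $\Phi<n^2$. If $\Phi\ge n^2$, put the
anchors on a line with spacing $\Phi/n$. Fix a matching, and place each remaining
point to the right of its anchor, at a distance that is any power of $2$ in
$[1,\Phi/(2n)]$. The sketch determines these powers, and each has
$\Omega(\log\Phi)$ possible values. Thus $F=\Omega(n\log\log\Phi)$.

Next, let $d\le\min\{k,n-1\}$ be such that $d=k$ or $d\ge\frac12\log n$. Then
$96\,n^{1/d}\le\Phi$, as $96e^2<1000$. We claim that
\begin{equation}\label{e17}
F\ge D(n-1,d)\log_2\frac1{\delta(n,d,\eps)}-Cn(d+\log n).
\end{equation}
Put $\rho=n^{-1/d}/48$. A maximal $3\rho$-separated subset of the ball of radius
$1/16$ about $-\frac78e_1$ in $\RR^d$ has at least $n$ points. Choose distinct
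$a_{d+1},\dots,a_{n-1}$ among them, and consider the origin together with any
points $x_i\in A_i$, $1\le i\le n-1$. All of these lie in $B^d$. The points
$0,x_1,\dots,x_d$ are $\frac12$-separated and have first coordinate at least
$-1/2$. The others are $\rho$-separated and have first coordinate at most $-3/4$.
After scaling by $1/\rho$, all distances therefore lie in $[1,96\,n^{1/d}]$.

A relative sketch of the scaled points gives each $|x_i|^2$ within $2.1\eps$ and
each $|x_i-x_j|^2$ within $8.4\eps$, and hence all inner products within $7\eps$.
Now (\ref{e17}) follows from Lemma \ref{l51}, because
$\delta(n-1,d,7\eps)\le C\delta(n,d,\eps)$ and $d\log(C/\rho^2)=O(d+\log n)$.

By (\ref{e1}) and (\ref{e2}) we may take $d=\min\{m,n-1\}$ in (\ref{e17}). Then
$D(n-1,d)=D-m$ and $\delta(n,d,\eps)\le\delta$, so
$F\ge(D-m)\log_2(1/\delta)-CS$. If $m$ is large, the choice (\ref{e16}) in
(\ref{e17}) gives $F=\Omega(nm)$ for small enough $\eta$. Otherwise
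$nm=O(n\log n)$. In both cases $F=\Omega(S)$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item
To prove Corollary \ref{c24}, note that its hypothesis gives $m=k$ and
$\delta=\delta(n,k,\eps)$. An $\eps$-distance sketch of the points
$y_i/2\in B^{k'}$ gives the inner products of the $x_i$ within $5\eps$. Also
$\delta k'/k\le\delta(n,k',\eps)\le\delta$. By Lemma \ref{l51} and Theorem
\ref{t21},
$$D(n,k)\log_2\frac1\delta-Cnk\le f(n,k',\eps)
\le D(n,k')\log_2\frac1\delta+nk'\log_2\frac k{k'}+Cnk'.$$
The last two terms are $O(nk)$, and $D(n,k)-D(n,k')\ge(k-k')n/2$. Hence
$(k-k')\log(1/\delta)\le Ck$, as required.

\item
We allowed the query $i=j$ in the definition of $f$. Theorem \ref{t21} remains true
without it. The answers for three distinct points determine their squared norms
within $5\eps$, and a constant factor in $\eps$ affects only the error term in
Lemma \ref{l51}.

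\item
For $k=\Omega(t)$ our error term has the same order as $f$ itself, and we do not
obtain the leading constant. It remains open whether $f(n,n,\eps)/(nt)$ converges
as $\eps\to0$ and $\eps^2n\to\infty$, and if so, to what limit.

\item
The encoder of \cite{IW} runs in time almost linear in $n$ when $\eps$ is fixed and
$\Phi$ is polynomial in $n$. Our encoders examine all pairs of points. It would be
interesting to reach the length in Theorem \ref{t12}, for all values of the
parameters, with a comparably fast encoder.
\end{itemize}

\end{document}
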